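\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\tq}{\tilde q}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Recovering an almost periodic perturbation of the harmonic oscillator from one spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T=-\frac{d^2}{dx^2}+x^2+q(x)$ act in $L^2(\R)$, where $q$ is an arbitrary real almost periodic function. We prove that the eigenvalues $\mu_n$, known up to $o(n^{-3/4})$, determine the unordered pair $\{q(x),q(-x)\}$ for every $x$. If the odd part of $q$ has bounded derivatives and no zeros of infinite order, then the spectrum determines $q$ up to reflection among all almost periodic functions. In particular, every analytic periodic potential is so determined. For smooth $q$ we find the asymptotics of $\mu_n$ to all orders and show that they determine nothing beyond the above pair. We also prove uniqueness in every dimension for generic sets of frequencies.
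\end{abstract}

\section{Introduction and main results}

Let $T^0=-\frac{d^2}{dx^2}+x^2$ be the harmonic oscillator in $L^2(\R)$. If $q$ is real and bounded, then $T=T^0+q$ has simple eigenvalues $\mu_0(q)<\mu_1(q)<\dots$, and $|\mu_n(q)-(2n+1)|\le\|q\|_\infty$. We ask whether this one sequence determines $q$ in the space $AP$ of real almost periodic functions, that is, of uniform limits of real trigonometric polynomials. Since $q(x)$ and $q(-x)$ give the same spectrum, uniqueness can hold only up to reflection. We put
\[
q_e(x)=\tfrac12(q(x)+q(-x)),\qquad q_o(x)=\tfrac12(q(x)-q(-x)),
\]
and denote by $C_b^\infty$ the smooth functions which are bounded together with all derivatives.

For decaying perturbations one spectrum is far from sufficient. McKean and Trubowitz \cite{MT} found an infinite-dimensional family of potentials with the spectrum of $T^0$, and in the inverse theory of Chelkak, Kargaev and Korotyaev \cite{CKK} the eigenvalues are supplemented by a sequence of norming constants. Non-decaying perturbations were studied by Klein, Korotyaev and Pokrovski \cite{KKP} and by Elton \cite{El}. According to \cite{KKP},
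\begin{equation}\label{kkp}
\mu_n=2n+1+(Mq)(2n+1)+O(n^{-1/3}),\quad
(Mq)(\lambda)=\frac1{2\pi}\int_{-\pi}^{\pi}q(\sqrt\lambda\sin\vartheta)\,d\vartheta,
\end{equation}
if $q$, $q'$ and the primitive of $q$ are bounded. The correction $Mq$ depends only on $q_e$, and Pokrovski \cite{Po} used it to recover even almost periodic potentials of this class. Earlier, Gurarie considered slowly decaying potentials $q\sim|x|^{-\alpha}V(x)$ and recovered the trigonometric polynomial $V$ when it is even \cite{G1} or odd \cite{G2}.

These inverse results presuppose a parity. Our first theorem needs no parity, no smoothness and no condition on the frequencies.

\begin{theorem}\label{T1}
Let $q,\tq\in AP$.

\noindent i) If $\mu_n(q)-\mu_n(\tq)=o(n^{-1/4})$, then $q_e=\tq_e$.

\noindent ii) If $\mu_n(q)-\mu_n(\tq)=o(n^{-3/4})$, then $q_e=\tq_e$ and $q_o^2=\tq_o^2$. Equivalently,
\begin{equation}\label{pair}
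\{q(x),q(-x)\}=\{\tq(x),\tq(-x)\}\quad\text{for all }x .
\end{equation}
\end{theorem}

\noindent{\it Remark.} It follows that an even $q\in AP$ is determined by its spectrum in $AP$. It also follows that every $q\in AP$ is spectrally rigid: an isospectral family $q_\alpha\in AP$, $\alpha\in[0,1]$, with $q_\alpha(x)$ continuous in $\alpha$, is constant. The proof gives explicit reconstruction formulas, see \eqref{rec1} and \eqref{rec2}.

\medskip
Relation \eqref{pair} still allows the sign of $q_o$ to be switched at its zeros. The exact spectrum excludes this under mild conditions on $q$ alone.

\begin{theorem}\label{T2}
Let $q\in AP$ satisfy one of the following conditions:

\noindent (a) $q_o\in C_b^\infty$, and $q_o$ has no zero of infinite order;

\noindent (b) the distances between the zeros of $q_o$ are bounded below by a positive constant, and $q_o$ changes sign at each zero.

\noindent If $\tq\in AP$ and $\mu_n(\tq)=\mu_n(q)$ for all $n$, then $\tq(x)\equiv q(x)$ or $\tq(x)\equiv q(-x)$.
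\end{theorem}

Together with the even case, this covers all trigonometric polynomials, all real analytic periodic functions, and all functions $F(\nu x)$ with $F$ real analytic on a torus and $\nu$ arbitrary.

Next we continue \eqref{kkp} to all orders. For $\nu\in\R^D$ let $QP_\nu$ be the set of functions $F(\nu x)$ with real $F\in C^\infty(\R^D/2\pi\Z^D)$. We call $\nu$ Diophantine if $|\la\nu,l\ra|\ge c|l|^{-C}$ for all $l\in\Z^D\setminus\{0\}$. This includes the periodic case $D=1$.

\begin{theorem}\label{T3}
i) There are universal polynomials $P_j$ in $x,q,q',q'',\dots$, with $P_1=-q$ and $P_2=\frac12(q^2-q'')-1$, such that for every real $q\in C_b^\infty$ and $N\ge1$
\begin{equation}\label{BS}
\Theta_N(\mu_n)=2n+1+O(n^{(2-N)/6}),\qquad
\Theta_N(\lambda)=\lambda+\sum_{j=1}^N\partial_\lambda^{j-1}(MP_j)(\lambda).
\end{equation}
ii) Let $q\in QP_\nu$, where $\nu$ is Diophantine, and let $\hat q(0)$ be the mean value of $q$. Then there is a complete asymptotic expansion
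\begin{equation}\label{full}
\mu_n\sim 2n+1+\hat q(0)+\sum_{j\ge1}\frac{W_j(\sqrt{2n+1})}{(2n+1)^{j/4}},\qquad W_j\in QP_\nu .
\end{equation}
Here $W_2=0$, and $W_1=0$ if $q$ is odd.
\end{theorem}

Elton \cite{El} conjectured an expansion of the form \eqref{full}, for a class which also contains pseudodifferential perturbations, and observed numerically that the second correction has order $n^{-3/4}$. For compactly supported $q$ a complete expansion is due to Pushnitski and Sorrell \cite{PS}. Formula \eqref{BS} is a Bohr--Sommerfeld rule to all orders, cf.\ \cite{Du,CV1}. It leads to a complete description of asymptotic isospectrality.

\begin{corollary}\label{C4}
For $q,\tq\in AP\cap C_b^\infty$ the following are equivalent: 1) $\mu_n(q)-\mu_n(\tq)=o(n^{-3/4})$; 2) $\mu_n(q)-\mu_n(\tq)=O(n^{-N})$ for all $N$; 3) relation \eqref{pair} holds.
\end{corollary}

\noindent{\it Remark.} Theorem \ref{T1}.ii is sharp in two respects. By \eqref{full}, the pair $q=\sin x$, $\tq=0$ shows that $o(n^{-3/4})$ cannot be replaced by $O(n^{-3/4})$. Further, let $u,v$ be nonzero smooth odd functions with a common period and disjoint supports. Then $u+v$ and $u-v$ are not reflections of each other, but their eigenvalues agree to all orders. We do not know whether the exact spectrum always separates such pairs, so uniqueness for \emph{every} $q\in AP$ is not claimed.

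\medskip
Finally, consider $-\Delta+\la Bx,x\ra+q(x)$ in $L^2(\R^d)$, where $B$ is a positive definite matrix. Put $Q(t)=\la B^{-1}t,t\ra$. Let $\cW$ be the algebra of series $u=\sum_t\hat u(t)e^{i\la t,x\ra}$ with $\|u\|_\cW=\sum|\hat u(t)|<\infty$.

\begin{theorem}\label{T5}
Let $\Lambda$ be a subgroup of $\R^d$ in which $Q(t)=Q(t')$ implies $t'=\pm t$. Let $q,\tq\in\cW$ be real, with frequencies in $\Lambda$, and let the two operators have the same eigenvalues, counted with multiplicity. Then \eqref{pair} holds on $\R^d$. If in addition $q$ satisfies (a), then $\tq(x)\equiv q(x)$ or $\tq(x)\equiv q(-x)$.
\end{theorem}

For a given countable $\Lambda$ the hypothesis fails only if $B^{-1}$ lies in a countable union of hyperplanes. For $B=I$ it is the genericity condition on lattices used by Eskin, Ralston and Trubowitz \cite{ERT}.

Our results have semiclassical relatives. Guillemin, Uribe and Wang \cite{GUW} obtain the spherical means of $q$ and $q^2$ from a semiclassical heat trace. Colin de Verdi\`ere \cite{CV2} reconstructs a potential well up to a similar ambiguity at flat points, see also \cite{GH}. These works need the spectra for a sequence $\hbar\to0$. We use a single spectrum, and follow its heat trace at the complex times $\tau=(1+i\sigma)^{-1}$, $\sigma\to\infty$. Along this curve each frequency $t$ of $q$ and of $q^2$ produces an undamped oscillation $e^{-i\sigma t^2/4}$.

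Section 2 describes the perturbation series for the heat trace. Section 3 contains the estimates which allow us to pass from trigonometric polynomials to all of $AP$. Theorem \ref{T1} is proved in Section 4, Theorems \ref{T2} and \ref{T5} in Section 5, and Theorem \ref{T3} and Corollary \ref{C4} in Section 6. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries: the heat trace}

In this section $d\ge1$, $T^0=-\Delta+\la Bx,x\ra$ and $\Re\tau>0$. The letters $C,c$ denote positive constants which may change from line to line. For an almost periodic $u$ let $\hat u(t)$ be the mean value of $u(x)e^{-i\la t,x\ra}$. Recall that $\hat u$ determines $u$, and that finitely many almost periodic functions have a relatively dense set of common $\ve$-almost periods \cite{Be}.

Let $\omega_j^2$ be the eigenvalues of $B$. We set
\[
Z(\tau)=\Tr e^{-\tau T^0}=\prod_{j=1}^d\frac1{2\sinh\omega_j\tau},\qquad
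\Phi_q(\tau)=\frac1{Z(\tau)}\sum_n e^{-\tau\mu_n(q)} .
\]
For bounded $u_1,\dots,u_m$ and $0<\theta_1<\dots<\theta_m<1$ put
\[
a(\theta)=\frac1{Z(\tau)}\Tr\bigl(e^{-\theta_1\tau T^0}u_1e^{-(\theta_2-\theta_1)\tau T^0}\cdots u_me^{-(1-\theta_m)\tau T^0}\bigr).
\]
For the other orderings of the $\theta_j$ we define $a(\theta)$ by permuting the pairs $(\theta_j,u_j)$. Let $A_m(u_1,\dots,u_m)=\int_{[0,1]^m}a(\theta)\,d\theta$. This is a multilinear form, analytic in $\tau$. The Duhamel formula and the H\"older inequality for Schatten norms give
\begin{gather}
\Phi_q=1+\sum_{m\ge1}\frac{(-\tau)^m}{m!}A_m(q,\dots,q),\label{dyson}\\
|A_m(u_1,\dots,u_m)|\le\frac{Z(\Re\tau)}{|Z(\tau)|}\prod_j\|u_j\|_\infty .\label{holder}
\end{gather}
Note that $A_2(u,1)=A_1(u)$ and, by parity, $A_1(u)=A_1(u_e)$.

For $d=1$, $B=1$ the kernel of $e^{-\tau T^0}$ is given by Mehler's formula
\[
(2\pi\sinh2\tau)^{-1/2}\exp\bigl(-X^2\tanh\tau-\tfrac14Y^2\coth\tau\bigr),\qquad X=\tfrac12(x+y),\quad Y=x-y .
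\]
Multiplying the kernels at the times $\theta\tau$ and $(1-\theta)\tau$, we get
\begin{gather}
A_2(u,v)=\int_0^1d\theta\iint u(x)v(y)K_\theta(x,y)\,dx\,dy,\qquad
K_\theta=\frac{\sqrt{\alpha\beta}}{\pi}e^{-\alpha X^2-\beta Y^2},\label{kernel}\\
\alpha=\tanh\theta\tau+\tanh(1-\theta)\tau,\qquad
\beta=\tfrac14\bigl(\coth\theta\tau+\coth(1-\theta)\tau\bigr).\notag
\end{gather}
In general, in coordinates which diagonalize $B$, the kernel $K_\theta$ is the product of $d$ such Gaussians with parameters $\omega_j\alpha(\omega_j\tau)$ and $\omega_j\beta(\omega_j\tau)$.

For real $\tau$ the same formula gives the Feynman--Kac representation (see \cite{Si})
\begin{equation}\label{FK}
a(\theta)=\E\prod_ju_j(\zeta_{\theta_j}),\qquad
\Phi_q=\E\exp\Bigl(-\tau\int_0^1q(\zeta_\theta)\,d\theta\Bigr).
\end{equation}
Here $\zeta_\theta$ is the centered $1$-periodic Gaussian process in $\R^d$ with covariance
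\[
\E\,\zeta_\theta\zeta_{\theta'}^{\top}=\frac12\sum_{n\in\Z}\Bigl(\tau B+\frac{\pi^2n^2}{\tau}\Bigr)^{-1}e^{2\pi in(\theta-\theta')} .
\]
For $d=1$, $B=1$ this is the Fourier series of $\cosh((1-2|\theta-\theta'|)\tau)/(2\sinh\tau)$. In the next lemma we split off the mode $n=0$, a device familiar from \cite{FK}.

\begin{lemma}\label{L21}
Let $u_1,\dots,u_m\in\cW$. Then $|A_m(u_1,\dots,u_m)|\le\prod\|u_j\|_\cW$, and
\begin{equation}\label{lead}
A_m(u_1,\dots,u_m)=\sum_t\widehat{(u_1\cdots u_m)}(t)\,e^{-Q(t)/4\tau}+o(1)
\end{equation}
as $\tau\to0$ in the half-plane $\Re\tau>0$.
\end{lemma}

\begin{proof}
Let $u_j=e^{i\la t_j,x\ra}$ and $y_n=\sum_jt_je^{2\pi in\theta_j}\in\mathbb C^d$. By \eqref{FK},
\[
a(\theta)=\exp\Bigl(-\frac14\sum_{n\in\Z}\bigl\la(\tau B+\pi^2n^2/\tau)^{-1}y_n,y_n\bigr\ra\Bigr)
\]
with the Hermitian scalar product. By analyticity this holds for $\Re\tau>0$. Each term of the sum has nonnegative real part, so $|a(\theta)|\le1$. The term $n=0$ equals $Q(t_1+\dots+t_m)/\tau$, and the sum of the other terms is $O(|\tau|)$. The general case follows by multilinearity and dominated convergence.
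\end{proof}

\section{Uniform estimates}

In Sections 3 and 4 we take $d=1$, $B=1$. We fix $t>0$, allow the constants to depend on $t$, and put
\[
\tau=\frac1s,\qquad s=1+i\sigma,\qquad
\la f\ra_R=\frac1R\int_R^{2R}e^{st^2/4}f(\sigma)\,d\sigma .
\]
For $h\in C^1[R,2R]$ let $\|h\|_R=\sup(|h|+R|h'|)$. The following estimate is proved in the Appendix.

\begin{lemma}\label{L31}
For $\lambda\ge0$ and $R\ge2$ we have
\[
|\la he^{-\lambda\tau}\ra_R|\le CR^{-1/2}e^{-\lambda/(5R^2)}\|h\|_R .
\]
\end{lemma}

\begin{lemma}\label{L32}
Let $q\in AP$. Then, as $\sigma\to\infty$,
\[
\Phi_q=1-\tau A_1(q)+o(|\tau|),\qquad
\Phi_q=1-\tau A_1(q)+\tfrac12\tau^2A_2(q,q)+o(|\tau|^2).
\]
\end{lemma}

\begin{proof}
Since $\Re\tau=|\tau|^2$, the factor $Z(\Re\tau)/|Z(\tau)|$ in \eqref{holder} is at most $C|s|$. For trigonometric polynomials $A_m$ is bounded, by Lemma \ref{L21}. Approximating $q$ uniformly, we obtain $A_m(q,\dots,q)=o(|s|)$ for each fixed $m$. We use this for $m=2,3$. By \eqref{holder}, the terms of \eqref{dyson} with $m\ge4$ sum to $O(|\tau|^3)$.
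\end{proof}

For $A_2$ itself the bound \eqref{holder} loses a whole power of $|s|$. The main point of this section is that averaging removes the loss.

\begin{lemma}\label{L33}
There is $R_0$ such that for all $R\ge R_0$ and $u,v\in L^\infty(\R)$
\[
|\la A_2(u,v)\ra_R|\le C\|u\|_\infty\|v\|_\infty .
\]
\end{lemma}

\begin{proof}
It suffices to estimate the inner integral in \eqref{kernel} uniformly in $\theta\in(0,1)$. Put
\[
\kappa=\theta(1-\theta),\qquad \gamma=\frac1{4\beta}=\frac{\sinh\theta\tau\,\sinh(1-\theta)\tau}{\sinh\tau}.
\]
The functions $(\alpha-\tau)/\tau^3$ and $(\gamma/\kappa-\tau)/\tau^3$ are analytic and bounded in the disc $|\tau|<1$, uniformly in $\theta$. Let
\[
\ve=\frac1{20R^2},\qquad\alpha_1=\alpha-2\ve,\qquad\gamma_1=\frac{\gamma}{1-2\ve\gamma}.
\]
Since $d\tau/d\sigma=-i\tau^2$, we have
\begin{equation}\label{ag}
\|\alpha_1+2\ve-\tau\|_R+\|\gamma_1/\kappa-\tau\|_R\le CR^{-3}.
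\end{equation}
As $\Re\tau\ge1/(5R^2)$ for $\sigma\in[R,2R]$, both $\alpha_1$ and $\gamma_1$ have positive real part for large $R$. We use $x^2+y^2=2X^2+\frac12Y^2$ and take the Fourier transform in $Y$. This shows that the operator with kernel $e^{\ve x^2}K_\theta(x,y)e^{\ve y^2}$ has the Weyl symbol
\[
b(X,\xi)=\Bigl(\frac{\alpha\gamma_1}{\pi\gamma}\Bigr)^{1/2}\exp(-\alpha_1X^2-\gamma_1\xi^2).
\]

Put $\eta=\sqrt\kappa\,\xi$ and $\lambda=X^2+\eta^2$. Then $\partial_X^i\partial_\xi^jb=\kappa^{j/2}h\,e^{-\lambda\tau}$, where $h$ is the product of three factors:
\begin{itemize}
\item $(\alpha\gamma_1/\pi\gamma)^{1/2}$, whose $\|\cdot\|_R$-norm is $O(R^{-1/2})$;
\item a fixed polynomial in $\alpha_1$, $\alpha_1X$, $\gamma_1/\kappa$ and $\gamma_1\eta/\kappa$;
\item $\exp\bigl((\tau-\alpha_1)X^2+(\tau-\gamma_1/\kappa)\eta^2\bigr)$.
\end{itemize}
By \eqref{ag},
\[
\|h\|_R\le C_{ij}R^{-1/2}\Bigl(1+\frac\lambda{R^2}\Bigr)^{i+j+1}\exp\Bigl(\frac{\lambda}{10R^2}+\frac{C\lambda}{R^3}\Bigr).
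\]
Lemma \ref{L31} now gives, for large $R$,
\[
\sup_{X,\xi}|\partial_X^i\partial_\xi^j\la b\ra_R|\le C_{ij}R^{-1}.
\]
By the Calder\'on--Vaillancourt theorem \cite{CVa}, the norm of a Weyl operator in $L^2(\R)$ is bounded by a constant times the sum of the suprema of finitely many derivatives of its symbol. So the operator with symbol $\la b\ra_R$ has norm at most $C/R$. The mean of the inner integral in \eqref{kernel} is the bilinear form of this operator at the functions $e^{-\ve x^2}u$ and $e^{-\ve x^2}v$. Their $L^2$-norms are at most $CR^{1/2}\|u\|_\infty$ and $CR^{1/2}\|v\|_\infty$, which proves the lemma.
\end{proof}

\section{The proof of Theorem \ref{T1}}

For all $u,v\in AP$ we have
\begin{equation}\label{lim}
\lim_{R\to\infty}\la A_2(u,v)\ra_R=\widehat{uv}(t)+\widehat{uv}(-t).
\end{equation}
Indeed, $\la e^{-st'^2/4}\ra_R$ tends to $1$ if $t'=\pm t$ and to $0$ otherwise. So for trigonometric polynomials \eqref{lim} follows from \eqref{lead}, and Lemma \ref{L33} extends it to $AP$. Taking $(u,v)=(q,1)$ and $(q,q)$ and using Lemma \ref{L32}, we obtain for every $t>0$
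\begin{align}
\hat q(t)+\hat q(-t)&=\lim_{R\to\infty}\la s(1-\Phi_q)\ra_R,\label{rec1}\\
\widehat{q^2}(t)+\widehat{q^2}(-t)&=2\lim_{R\to\infty}\bigl\la s^2(\Phi_q-1+\tau A_1(q_e))\bigr\ra_R .\label{rec2}
\end{align}

We show that these limits are insensitive to the errors allowed in the theorem. Adding the same constant to $q$ and $\tq$, we may assume $q,\tq\ge0$. Put $\delta_n=|\mu_n(q)-\mu_n(\tq)|$. We have
\begin{equation}\label{diff}
\Phi_q-\Phi_{\tq}=-2\tau\sinh\tau\sum_n\int_{\mu_n(\tq)}^{\mu_n(q)}e^{-\lambda\tau}\,d\lambda ,
\end{equation}
where $\lambda\ge2n+1$ in the $n$-th integral. Let $j\in\{1,2\}$ and $\delta_n=o(n^{-(2j-1)/4})$. Since $\|s^j\tau\sinh\tau\|_R\le CR^{j-2}$, Lemma \ref{L31} yields
\begin{equation}\label{stab}
|\la s^j(\Phi_q-\Phi_{\tq})\ra_R|\le CR^{j-5/2}\sum_n\delta_ne^{-n/(5R^2)}=R^{j-5/2}\,o(R^{5/2-j})\to0 .
\end{equation}

i) By \eqref{rec1} and \eqref{stab} with $j=1$, the Fourier coefficients of $q_e-\tq_e$ vanish at all nonzero frequencies. Hence $q_e-\tq_e$ equals a constant $c_0$. Now let $\tau\to0$ along the positive axis. Then \eqref{dyson} and \eqref{holder} give $\Phi_q-\Phi_{\tq}=-c_0\tau+O(\tau^2)$. On the other hand, \eqref{diff} and $\delta_n\to0$ give $\Phi_q-\Phi_{\tq}=o(\tau)$. So $c_0=0$.

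ii) By i), the term $A_1(q_e)$ in \eqref{rec2} is the same for both potentials. By \eqref{rec2} and \eqref{stab} with $j=2$, the even part of $q^2-\tq^2$ is constant. This even part equals $q_o^2-\tq_o^2$, which vanishes at $x=0$. Thus $q_o^2=\tq_o^2$. \qed

\section{The proof of Theorems \ref{T2} and \ref{T5}}

A switch of sign of $q_o$ at a zero of finite order creates a singularity of the potential. It is known that heat traces detect loss of smoothness, cf.\ \cite{SZ}. In our situation the leading contributions of the switches have a common sign, so they cannot cancel.

\begin{proposition}\label{P51}
Let $q,\tq$ be real almost periodic functions on $\R^d$ which satisfy \eqref{pair}, and let $\Phi_q=\Phi_{\tq}$. Assume that $q$ satisfies (a), or that $d=1$ and $q$ satisfies (b). Then $\tq(x)\equiv q(x)$ or $\tq(x)\equiv q(-x)$.
\end{proposition}

\begin{proof}
Put $u=\frac12(q_o+\tq_o)$ and $v=\frac12(q_o-\tq_o)$. These are odd almost periodic functions, and
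\[
uv=0,\qquad q=q_e+u+v,\qquad\tq=q_e+u-v .
\]
Suppose that neither $u$ nor $v$ vanishes identically. We derive a contradiction by letting $\tau\to0$ along the positive axis.

{\it Step 1: a consequence of isospectrality.} Let $U,V,H$ be the integrals $\tau\int_0^1f(\zeta_\theta)d\theta$ for $f=u,v,q_e$. The symmetry $\zeta\mapsto-\zeta$ preserves $H$ and changes the signs of $U$ and $V$. Therefore \eqref{FK} gives
\[
0=\Phi_q-\Phi_{\tq}=\E\,e^{-H}\bigl(\cosh(U+V)-\cosh(U-V)\bigr)=2\,\E\,e^{-H}\sinh U\sinh V .
\]
Since $U,V,H=O(\tau)$, we have $|e^{-H}\sinh U\sinh V-UV|\le C\tau|UV|$. Also $\E\,UV=\tau^2A_2(u,v)$ and $\E|UV|\le\tau^2J$, where $J=A_2(|u|,|v|)$. Hence
\begin{equation}\label{small}
|A_2(u,v)|\le C\tau J .
\end{equation}
The kernel $K_\theta$ in \eqref{kernel} is now a probability density, and all the parameters $\omega_j\beta(\omega_j\tau)$ are at least $1/\tau$. For $\theta\in[\frac13,\frac23]$ and small $\tau$ they are at most $2/\tau$, while $\omega_j\alpha(\omega_j\tau)$ is comparable to $\tau$. Consequently
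\begin{equation}\label{low}
J\ge c\iint|u(x)v(y)|\exp\bigl(-C\tau|X|^2-2|Y|^2/\tau\bigr)\,dx\,dy .
\end{equation}

Let $\Sigma=\supp u\cap\supp v$. Then $q_o=0$ on $\Sigma$. Under either hypothesis the zero set of $q_o$ has empty interior, so $\supp u\cup\supp v=\R^d$. Thus every connected set containing points $x,y$ with $u(x)v(y)\ne0$ meets $\Sigma$. In particular $\Sigma\neq\emptyset$. For such points $u(x)v(y)=q_o(x)q_o(y)$.

{\it Step 2: case (b).} Let the zeros of $q_o$ be at least $\rho>0$ apart. If $u(x)v(y)\ne0$ and $|x-y|<\rho$, then exactly one zero lies between $x$ and $y$, so $u(x)v(y)<0$. The set $|Y|\ge\rho$ has $K_\theta$-measure at most $e^{-\rho^2/\tau}$. Hence $-A_2(u,v)\ge J-Ce^{-\rho^2/\tau}$, and \eqref{small} gives $J\le Ce^{-\rho^2/\tau}$. But near a point of $\Sigma$ there is an open set of pairs with $u(x)v(y)\neq0$ and $|x-y|<\rho/2$. By \eqref{low}, $J\ge ce^{-\rho^2/(2\tau)}$, which is a contradiction.

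{\it Step 3: case (a), upper bound.} Let $m\ge1$ be the least order of vanishing of $q_o$ at the points of $\Sigma$. We claim that
\begin{equation}\label{sign}
(-1)^mu(x)v(y)\ge|u(x)v(y)|-C|x-y|^{2m+2}\qquad\text{for all }x,y .
\end{equation}
Let $u(x)v(y)\ne0$. The segment $[x,y]$ has an interior point in $\Sigma$. Parametrize the segment by the signed distance $z$ from this point. Then $|q_o-bz^m|\le L|z|^{m+1}$ for some $b\in\R$, where $L$ depends only on the bounds for the derivatives of $q_o$. If $|b|>L|x-y|$, then $q_o(x)q_o(y)$ has the sign $(-1)^m$. Otherwise $|q_o(x)|,|q_o(y)|\le2L|x-y|^{m+1}$. In both cases \eqref{sign} holds.

Integrating \eqref{sign} against $K_\theta$, we get $(-1)^mA_2(u,v)\ge J-C\tau^{m+1}$. By \eqref{small},
\begin{equation}\label{up}
J\le C\tau^{m+1}.
\end{equation}

{\it Step 4: case (a), lower bound.} Choose $a\in\Sigma$ and a unit vector $e$ with $\partial_e^mq_o(a)\ne0$. Near $a$ the set $\Sigma$ lies in the smooth hypersurface $\{\partial_e^{m-1}q_o=0\}$, which is transversal to $e$. This hypersurface cuts a small neighbourhood of $a$ into two connected parts disjoint from $\Sigma$. Each part meets at most one of the open sets $\{u\ne0\}$, $\{v\ne0\}$, and both sets accumulate at $a$. So $q_o=u$ in one part and $q_o=v$ in the other. Replacing $e$ by $-e$ if necessary, we have $u(a-\delta e)v(a+\delta e)\ne0$ for all small $\delta>0$. We fix $\delta$ so small that $\partial_e^mq_o\ne0$ in the closed ball of radius $3\delta$ about $a$.

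The functions $u$, $v$ and $\partial_e^mq_o$ are almost periodic, the last one as a uniform limit of difference quotients. Hence there are $\delta_1,c_1>0$ and a relatively dense set of vectors $\ell$ with the following property. For every $z\perp e$ with $|z|<\delta_1$, the point $x_0=a+\ell+z$ satisfies
\[
u(x_0-\delta e)v(x_0+\delta e)\ne0,\qquad|\partial_e^mq_o(x_0+he)|\ge c_1\quad\text{for }|h|\le2\delta .
\]
The segment $[x_0-\delta e,x_0+\delta e]$ contains a point $a'\in\Sigma$, at which $q_o$ vanishes to order at least $m$. By Taylor's formula, $|q_o(a'+he)|\ge c|h|^m$ as long as $a'+he$ lies within $2\delta$ of $x_0$. So $a'$ is the only zero on this part of the line, with $q_o=u$ for $h<0$ and $q_o=v$ for $h>0$. Thus, for small $\tau$,
\[
|u(x)|\ge c\tau^{m/2}\qquad\text{for }x=a'-he,\quad\sqrt\tau\le h\le2\sqrt\tau .
\]
Likewise $|v(a'+\sqrt\tau e)|\ge c\tau^{m/2}$. Within distance $2\sqrt\tau$ of $a'$ we have $|\nabla q_o|\le C\tau^{(m-1)/2}$. Hence $|v(y)|\ge c\tau^{m/2}$ in a ball of radius $c\sqrt\tau$ about $a'+\sqrt\tau e$.

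As $z$ varies, these pairs $(x,y)$ fill a set of measure at least $c\tau^{(d+1)/2}$, on which $|Y|\le C\sqrt\tau$. There are at least $c\tau^{-d/2}$ vectors $\ell$ with $|\ell|\le\tau^{-1/2}$ for which these sets are disjoint. So \eqref{low} gives
\[
J\ge c\,\tau^m\,\tau^{(d+1)/2}\,\tau^{-d/2}=c\tau^{m+1/2},
\]
which contradicts \eqref{up}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.} Combine Theorem \ref{T1} and Proposition \ref{P51}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T5}.} Let $f\in\cW$ have frequencies in $\Lambda$. The function
\[
F_f(\sigma)=\sum_{t\in\Lambda}\hat f(t)e^{-(1+i\sigma)Q(t)/4}
\]
is almost periodic in $\sigma$. If it tends to $0$ as $\sigma\to\infty$, then all its Fourier coefficients vanish. By the hypothesis on $\Lambda$, this means $\hat f(t)+\hat f(-t)=0$ for all $t$, that is, $f_e=0$.

Take $\tau=(1+i\sigma)^{-1}$. By \eqref{dyson}, Lemma \ref{L21} and $\Phi_q=\Phi_{\tq}$, we have $A_1(q-\tq)=O(|\tau|)$. So \eqref{lead} gives $F_{q-\tq}\to0$, and $q_e=\tq_e$. Then the terms $A_1$ coincide for all $\tau$, and therefore $A_2(q,q)-A_2(\tq,\tq)=O(|\tau|)$. Now \eqref{lead} gives $F_{q^2-\tq^2}\to0$, whence $q_o^2=\tq_o^2$. This is \eqref{pair}. The last assertion follows from Proposition \ref{P51}. \qed

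\section{Asymptotics of the eigenvalues to all orders}

Let $d=1$, let $q\in C_b^\infty$ be real, and let $\lambda=r^2$, $r\ge1$. We write $\|f\|_{C^m}$ for the sum of the suprema on $\R$ of the derivatives of order at most $m$. Put $w=\lambda-x^2-q$ and
\[
\cL=\tfrac12\partial^3+2w\partial+w'=\cL_0+\cL_1,
\]
where
\[
\cL_0=2(\lambda-x^2)\partial-2x,\qquad\cL_1=\tfrac12\partial^3-2q\partial-q' .
\]
The operator $\cL$ is formally skew-symmetric, and $\cL(\psi^2)=0$ whenever $\psi''+w\psi=0$. We shall compare $\psi^2$ with the formal solution of $\cL g=0$ introduced by Gelfand and Dikii \cite{GD}. The comparison rests on the following lemma, proved in the Appendix.

\begin{lemma}\label{L61}
For $f\in C_b^\infty$ the equation $\cL_0\phi=f-(Mf)(\lambda)$ has a solution with $\|\phi\|_{C^m}\le C_mr^{-1}\|f\|_{C^m}$ for all $m$.
\end{lemma}

\noindent{\it The formal solution.} Let $k$ be a letter which stands for $\sqrt{\lambda-x^2}$, so that $k'=-x/k$ and $w=k^2-q$. We consider formal series in descending powers of $k$ whose coefficients are polynomials in $x,q,q',\dots$. We give $k$, $x$ and $q^{(i)}$ the weights $1$, $3$ and $i+2$. A series has weight $\le\ell$ if all its monomials do. Differentiation raises the weight by at most $1$.

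The equation
\begin{equation}\label{GD}
k^2g^2=1+qg^2+\tfrac14g'^2-\tfrac12gg''
\end{equation}
has a unique solution $g=k^{-1}+\sum_{j\ge1}g_jk^{-1-2j}$, because the coefficient of $k^{-2j}$ expresses $2g_j$ through the preceding coefficients. By induction, $g$ has weight $\le-1$. Hence
\[
p=\frac1g=k+\sum_{j\ge1}p_jk^{1-2j}
\]
has weight $\le1$, that is, $p_j$ has weight $\le2j$. One finds $p_1=-q/2$ and $p_2=(2+q''-q^2)/8$. Differentiating \eqref{GD} gives $\cL g=0$.

Suppose that $\lambda$ and $q$ depend on a parameter, and denote the derivative with respect to it by a dot, so that $\dot k=\dot\lambda/2k$. We give $\dot\lambda$ and $\dot q^{(i)}$ the weights $2$ and $i+2$. For $a=g^{1/2}$, equation \eqref{GD} reads $a''+wa=a^{-3}$. We differentiate this equation in the parameter, multiply by $a$, and subtract $\dot a$ times the original equation. The result is $(a\dot a'-a'\dot a)'+\dot wa^2=-4a^{-3}\dot a$, that is,
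\begin{equation}\label{var}
2\dot p=\dot wg+\tfrac12\bigl(g\,(\dot g/g)'\bigr)' .
\end{equation}

\noindent{\it Integration.} For $F\in C^\infty(\R)$ and an odd integer $b$, let $I(Fk^b)$ be the value at $z=b/2$ of the analytic continuation of $\frac1\pi\int F(x)(\lambda-x^2)_+^z\,dx$. Its poles are at negative integers only. The following rules hold for large $\Re z$, and hence by continuation:
\begin{gather*}
I\bigl((Fk^b)'\bigr)=0,\qquad I\bigl((\lambda-x^2)Fk^b\bigr)=I(Fk^{b+2}),\\
\partial_\lambda I(Fk^b)=\tfrac b2I(Fk^{b-2}).
\end{gather*}
In particular,
\[
2I(k)=\lambda,\qquad I(Fk^{-1-2j})=c_j\partial_\lambda^jMF,\qquad c_j=\frac{(-2)^j}{(2j-1)!!},\quad c_0=1 .
\]
Since $\partial_\lambda=(2r)^{-1}\partial_r$, we have $|\partial_\lambda^jMF|\le C_jr^{-j}\|F\|_{C^j[-r,r]}$. If a monomial $Pk^{-1-2j}$, $j\ge0$, has weight $\le\ell$, then the degree of $P$ in $x$ is at most $(\ell+1+2j)/3$. Therefore
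\begin{equation}\label{size}
|I(fPk^{-1-2j})|\le Cr^{(\ell+1-j)/3}\|f\|_{C^j}.
\end{equation}

For a series $S$ in odd powers of $k$, let $I_N(fS)$ be the result of applying $I$ after deleting the powers below $k^{-1-2N}$. We write $\approx$ for equality up to $O(r^{C-N/3})$, where the exponent $C$ does not depend on $N$. The operations $\partial$, $\cL$ and the dot change the powers of $k$ and the weights by bounded amounts. So they commute with truncation up to finitely many monomials of bounded weight with $j\ge N-C$. By \eqref{size}, such monomials contribute $\approx0$.

We define $P_j=2c_{j-1}p_j$. Then $P_1,P_2$ are as in Theorem \ref{T3}, $\Theta_{N+1}=2I_N(p)$, and
\begin{equation}\label{terms}
\partial_\lambda^{j-1}MP_j=O(r^{1-j/3}),\qquad\partial_\lambda\Theta_N=1+O(r^{-1/3}).
\end{equation}

\begin{lemma}\label{L62}
Let $\psi$ be a real normalized eigenfunction of $T$ with eigenvalue $\lambda$. Then
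\[
I_N(fg)\approx I_N(g)\int f\psi^2\,dx ,
\]
uniformly for $q$ and $f$ in bounded subsets of $C_b^\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{L61}, $f=Mf+\cL\phi-\cL_1\phi$, where $\|\cL_1\phi\|_{C^m}\le Cr^{-1}\|f\|_{C^{m+3}}$. Repeating this $N$ times, we get
\[
f=f_0+\cL\phi+h,\qquad\|\phi\|_{C^m}=O(1),\qquad\|h\|_{C^m}=O(r^{-N})\quad\text{for each }m,
\]
where $f_0$ does not depend on $x$. The function $\psi$ belongs to the Schwartz class, so $\int\psi^2\cL\phi=-\int\phi\,\cL(\psi^2)=0$. Hence $\int f\psi^2=f_0+O(r^{-N})$. The same integration by parts under $I$ gives $I_N(g\cL\phi)\approx-I_N(\phi\,\cL g)=0$. By \eqref{size}, $I_N(hg)=O(r^{-N})$ and $I_N(g)=O(1)$. Thus $I_N(fg)\approx f_0I_N(g)$, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.} i) Consider the potentials $\alpha q$, $\alpha\in[0,1]$, and put $\lambda=\mu_n(\alpha q)=2n+1+O(1)$. First order perturbation theory gives $\dot\lambda=\int q\psi^2$. So $\dot w=\dot\lambda-q$ satisfies $\int\dot w\psi^2=0$. By \eqref{var} and Lemma \ref{L62},
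\[
\frac d{d\alpha}\,2I_N(p)\approx I_N(\dot wg)\approx0
\]
uniformly in $\alpha$. It remains to compute $\Theta_N$ at $\alpha=0$. If $x^m$ occurs in $P_j$, then $m\le2j/3$. The function $M(x^m)$ is zero for odd $m$ and a multiple of $\lambda^{m/2}$ for even $m$. Hence
\begin{equation}\label{poly}
\partial_\lambda^{j-1}M(x^m)=0\qquad\text{for }j\ge2,\quad m\le2j/3 .
\end{equation}
Thus $\Theta_N(\lambda)=\lambda$ for the zero potential, and we obtain $\Theta_{N+1}(\mu_n(q))\approx2n+1$. Applying this with a sufficiently large $N$ and estimating the extra terms by \eqref{terms}, we get \eqref{BS}.

ii) Each $P_j$ is a finite sum of terms $x^mF(x)$ with $F\in QP_\nu$. By \eqref{poly}, the mean values $\hat F(0)$ contribute to $\Theta_N$ only the constant $-\hat q(0)$. For $t\ne0$ we have $M(x^me^{itx})=(-ir)^mJ_0^{(m)}(tr)$. Every derivative of the Bessel function $J_0$ has an expansion in the functions $e^{\pm iz}|z|^{-1/2-l}$, $l\ge0$. The remainder after the terms with $l<L$ is $O(|z|^{-1/2-L})$, uniformly for real $z\ne0$. By the Diophantine condition, $\sum_{t\ne0}|\hat F(t)||t|^{b}<\infty$ for every real $b$, so these expansions can be summed over $t$.

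The contribution of $x^m(F-\hat F(0))$ to $\partial_\lambda^{j-1}MP_j$ is therefore a series in the powers $r^{m-j+1/2-l}$, $l\ge0$, with coefficients in $QP_\nu$. A monomial containing $q$ or its derivatives has $3m+2\le2j$. So the integer $m-j+1$ is at most $(1-j)/3$, and it is negative for $j\ge2$. With $r=\sqrt{\mu_n}$ and $\rho=\sqrt{2n+1}$, part i) becomes
\[
r^2\sim\rho^2+\hat q(0)+\sum_{l\ge0}r^{-1/2-l}V_l(r),\qquad V_l\in QP_\nu ,
\]
where $V_0$ comes from $Mq$ alone and vanishes for odd $q$.

We have $r=\rho+O(\rho^{-1})$. An error $O(\rho^{-b})$ in $r^2$ gives an error $O(\rho^{-b-1})$ in $r$, and hence an error $O(\rho^{-b-3/2})$ on the right. Successive substitution and Taylor's formula therefore give \eqref{full}, since $QP_\nu$ is an algebra closed under differentiation. The first step is $r^2=\rho^2+\hat q(0)+\rho^{-1/2}V_0(\rho)+O(\rho^{-3/2})$. Thus $W_1=V_0$ and $W_2=0$. \qed

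\medskip
\noindent{\bf Proof of Corollary \ref{C4}.} Clearly 2) implies 1), and 1) implies 3) by Theorem \ref{T1}. Assume 3), and put $q^*(x)=q(-x)$. Formal power series have no zero divisors. So $q_o^2=\tq_o^2$ implies that at each point the Taylor series of $\tq_o$ is that of $q_o$ or of $-q_o$. Hence at each point the Taylor series of $\tq,\tq^*$ are those of $q,q^*$ in some order. Equation \eqref{GD} is invariant under reflection, so $P_j[q](-x)=P_j[q^*](x)$. It follows that the even part of $P_j[q]$, which equals $\frac12(P_j[q]+P_j[q^*])$, is the same for $q$ and $\tq$. Thus the functions $\Theta_N$ coincide, and 2) follows from \eqref{BS} and \eqref{terms}. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{L31}.} We have
\[
e^{st^2/4-\lambda\tau}=e^{t^2/4}e^{-\lambda/(1+\sigma^2)}e^{i\varphi(\sigma)},\qquad
\varphi=\frac{t^2\sigma}4+\frac{\lambda\sigma}{1+\sigma^2}.
\]
On $[R,2R]$,
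\[
\varphi'\ge\frac{t^2}4-\frac\lambda{R^2},\qquad
\varphi''=\frac{2\lambda\sigma(\sigma^2-3)}{(1+\sigma^2)^3}\ge\frac{c\lambda}{R^3}.
\]
If $\lambda\le t^2R^2/8$, then $\varphi'$ is monotone and at least $t^2/8$. Otherwise $\varphi''\ge c/R$. In both cases van der Corput's lemma \cite[Ch.~VIII]{St} shows that the integral of $e^{i\varphi}$ over any subinterval of $[R,2R]$ is $O(R^{1/2})$. The factor $e^{-\lambda/(1+\sigma^2)}$ is monotone and at most $e^{-\lambda/(5R^2)}$. So the supremum and the total variation of $he^{-\lambda/(1+\sigma^2)}$ are at most $Ce^{-\lambda/(5R^2)}\|h\|_R$. Integration by parts completes the proof. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{L61}.} Let $h=f-(Mf)(\lambda)$. For $x>-r$ define the smooth function
\[
\phi(x)=-\frac1{2\sqrt{r+x}}\int_0^1\frac{h(y)}{\sqrt{r+y}}\,\frac{d\theta}{\sqrt\theta},\qquad y=r+\theta(x-r).
\]
For $x\ne r$ this can be written as
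\[
\phi(x)=-\frac{\operatorname{sign}(x-r)}{2\sqrt{|\lambda-x^2|}}\int_r^x\frac{h(y)\,dy}{\sqrt{|\lambda-y^2|}},
\]
and differentiation gives $\cL_0\phi=h$. For $x\ge0$ we have $r+x\ge r$ and $r+y\ge r$. So the first formula yields $|\phi^{(m)}(x)|\le C_mr^{-1}\|f\|_{C^m}$. The symmetric construction at the point $-r$ gives a solution for $x<r$, with the same bounds for $x\le0$. The two solutions coincide on $(-r,r)$, because
\[
\int_{-r}^r\frac{h(y)\,dy}{\sqrt{\lambda-y^2}}=\pi(Mh)(\lambda)=0 .
\]
Together they give the required solution on $\R$. \qed

\end{document}
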